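# The commutator width of a finite $p$-group in terms of the rank of its derived subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite $p$-group whose derived subgroup has rank $\rho$. We prove that every element of $G'$ is a product of $\lfloor\sqrt\rho\rfloor$ commutators if $p\ge5$, and of $\lfloor\sqrt{\rho+1}\rfloor$ commutators if $p=3$. Both bounds are best possible for every $\rho$. For $p=2$ we determine the optimal bound to within $2$. In terms of the number of generators $d(G')$, the optimal bound is instead linear. For $p\ge5$ it is at most $(d(G')+4)/3$, so two commutators suffice whenever $d(G')\le4$.

## 1. Introduction

Let $G$ be a finite $p$-group. For $w\in G'$, let $\operatorname{cl}_G(w)$ be the least number of commutators with product $w$. The *commutator width* is $\operatorname{cw}(G)=\max_w\operatorname{cl}_G(w)$. We write $d(P)$ for the minimal number of generators of $P$, and $\operatorname{rk}(P)=\max_{H\le P}d(H)$ for its rank. If $P$ is abelian or powerful, then $\operatorname{rk}(P)=d(P)$.

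### Known results

Guralnick [Gu] proved that $\operatorname{cw}(G)\le1$ if $p\ge5$ and $G'$ is abelian with $d(G')\le3$. He gave counterexamples for $p=2,3$. Fernández-Alcober and de las Heras [FH] proved that $\operatorname{cw}(G)\le1$ whenever $d(G')\le2$. De las Heras [H, Theorem A] proved it whenever $p\ge5$ and $d(G')\le3$.

One commutator need not suffice when $d(G')=4$; see [KM]. Kaushik and Yadav [KY] classified the exceptions with $G'$ of order $p^4$ and exponent $p$, and showed that these have width $2$.

For larger derived subgroups, Gallagher [Ga] proved by character theory that $\operatorname{cw}(G)\le n$ if $\log_p|G'|<n(n+1)$. The standard inequality $\operatorname{cw}(H)\le d(H)$ (see [PS, Lemma 8]), applied to a suitable subgroup, gives $\operatorname{cw}(G)\le2d(G')$. I know of no earlier sublinear bound in terms of $\operatorname{rk}(G')$ that holds for all finite $p$-groups.

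### New results

**Theorem 1.** *Let $\rho\ge1$, and let $G$ be a finite $p$-group with $\operatorname{rk}(G')\le\rho$. Then*
$$
\operatorname{cw}(G)\le
\begin{cases}
\lfloor\sqrt\rho\rfloor& \text{if } p\ge5,\\
\lfloor\sqrt{\rho+1}\rfloor& \text{if } p=3,\\
\lfloor\sqrt\rho\rfloor+2& \text{if } p=2.
\end{cases}
$$
*For every odd $p$ and every $\rho$, the bound is attained by a group with abelian derived subgroup. For $p=2$, width at least $\lfloor\sqrt\rho\rfloor$ occurs.*

Thus, for $p\ge5$, $n$ commutators suffice whenever $\operatorname{rk}(G')<(n+1)^2$, and this threshold is exact. The case $n=1$ contains Guralnick's theorem for $p$-groups and the case of [H, Theorem A] in which $G'$ is powerful. Compared with Gallagher's theorem, the order of $G'$ is replaced by its rank, and $n(n+1)$ by the optimal $(n+1)^2$.

The second theorem, like [H, Theorem A], needs only a bound on the number of generators.

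**Theorem 2.** *Put $\delta(G)=d(G'/\gamma_4(G))$, so that $\delta(G)\le d(G')$.*

1. *If $p\ge5$, then $\operatorname{cw}(G)\le\lfloor(\delta(G)+4)/3\rfloor$. In particular, $d(G')\le4$ implies $\operatorname{cw}(G)\le2$, and this implication is sharp.*
2. *For every prime $p$ and every $s\ge1$, there is a finite $p$-group with $d(G')=4s+1$ and $\operatorname{cw}(G)\ge s/6$.*

Part 1 settles the first case beyond [H, Theorem A], with no assumption on the structure of $G'$. Part 2 shows that the rank cannot be replaced by $d(G')$ in Theorem 1. By compactness, the upper bounds in both theorems hold for pro-$p$ groups, with closed subgroups and topological generators.

We do not reprove the non-powerful case of [H, Theorem A]. The exact bound for $p=2$ and the best linear constant in Theorem 2 are left open. The proofs use only standard facts about $p$-groups and commutators.

**Conventions.** Commutators are left-normed, with $[g,h]=g^{-1}h^{-1}gh$. Vector spaces are over $\mathbb F_p$. A *point* is a one-dimensional subspace, and we use the same letter for a chosen vector spanning it. An $i$-dimensional space has $\theta_i=(p^i-1)/(p-1)$ points. If $E=V^*$, we regard $\Lambda^2V$ as the space of alternating forms on $E$.

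## 2. A formula for commutator length

Put
$$
V=G/\Phi(G),\quad E=V^*,\quad m=\dim V,\quad \Gamma=\gamma_3(G)(G')^p,\quad \Delta=\gamma_4(G)(G')^p,
$$
and let $a=\dim G'/\Gamma$ and $b=\dim\Gamma/\Delta$. Since $\Phi(G')\le\Delta$, we have
$$
a+b=\delta(G)\le d(G'),\quad\text{with equality if and only if }\Delta=\Phi(G'). \tag{1}
$$

Commutation induces a linear surjection $\kappa:\Lambda^2V\to G'/\Gamma$. For $w\in G'$, the fibre $\mathcal A(w)=\kappa^{-1}(w\Gamma)$ is an affine space of alternating forms on $E$, of codimension $a$. Let $k$ be the least dimension of the radical of a member of $\mathcal A(w)$, and put
$$
n(w)=(m+k)/2 .
$$

Let $X(w)$ be the set of points of $E$ that lie in the radical of some member of $\mathcal A(w)$. Each point $x$ of $E$ defines a maximal subgroup $M_x$ of $G$. The forms whose radical contains $x$ make up $\Lambda^2(\ker x)$, and $\kappa$ maps this space onto $M_x'\Gamma/\Gamma$. Hence
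$$
x\in X(w)\iff w\in M_x'\Gamma. \tag{2}
$$

Call $w\ne1$ *essential* in $G$ if $w\notin M'$ for every maximal subgroup $M$ of $G$.

**Lemma 2.1.** *We have $\operatorname{cl}_G(w)\le n(w)$, with equality if $w$ is essential.*

*Proof.* Choose $\omega\in\mathcal A(w)$ of rank $2r=m-k$, and put $n=r+k=n(w)$. Map the free $p$-adic module $L=\mathbb Z_p^m$ onto $G/G'$, so that $L/pL=V$. Commutation gives a surjection $\Lambda^2L\to G'/\gamma_3(G)$, which maps $p\Lambda^2L$ onto $\Gamma/\gamma_3(G)$. So $\omega$ has a lift $\tilde\omega\in\Lambda^2L$ that maps to $w\gamma_3(G)$.

By the normal form for alternating matrices over a principal ideal domain, $L$ has a basis in which
$$
\tilde\omega=\sum_{i\le m/2}c_i\,e_{2i-1}\wedge e_{2i},\qquad c_1=\dots=c_r=1 .
$$
Write each term with $i>r$ as $e_{2i-1}\wedge c_ie_{2i}+e_{2i}\wedge0$, and add $e_m\wedge0$ if $m$ is odd. This expresses $\tilde\omega$ as a sum of $n$ wedges whose entries generate $L$. Lifting the entries gives generators $g_1,h_1,\dots,g_n,h_n$ of $G$ with $\prod[g_i,h_i]\equiv w\pmod{\gamma_3(G)}$.

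We now use the usual successive approximation. Suppose the congruence holds modulo $\gamma_{s+1}(G)$, where $s\ge2$. For $u_i,v_i\in\gamma_s(G)$,
$$
\prod[g_iu_i,h_iv_i]\equiv\prod[g_i,h_i]\cdot\prod[g_i,v_i][u_i,h_i]\pmod{\gamma_{s+2}(G)} .
$$
Since the $g_i,h_i$ generate $G$, the last product takes every value in $\gamma_{s+1}(G)/\gamma_{s+2}(G)$. The modified elements still generate $G$. Iterating gives $\operatorname{cl}_G(w)\le n$.

Conversely, let $w=\prod_{i=1}^{l}[g_i,h_i]$ be essential. Then the $g_i,h_i$ generate $G$, so evaluation at them embeds $E$ in $\mathbb F_p^{2l}$. The standard symplectic form restricts on $E$ to $\sum\bar g_i\wedge\bar h_i\in\mathcal A(w)$. The radical of this restriction has dimension at most $2l-m$. Hence $k\le2l-m$. ∎

## 3. Affine spaces of alternating forms

De Seguins Pazzis [S, Theorem 3] proved the next statement for fields with at least $2r-1$ elements. We need it for fixed $p$ and all $r$, and we prove it by counting. The strategy of first finding one well-adapted vector is familiar from work of Quinlan [Q] and de Seguins Pazzis on spaces of matrices without non-zero eigenvalues.

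**Proposition 3.1.** *Let $\dim V=2r$. An affine subspace $\omega+R$ of $\Lambda^2V$ that consists of non-degenerate forms has codimension $a\ge r^2$.*

*Proof.* We use induction on $r$, the case $r=0$ being trivial. View $u\wedge v$ as the map $E\to V$ given by $x\mapsto x(u)v-x(v)u$. Then $\omega$ is invertible, and $(u,z)=(\omega^{-1}z)(u)$ is a symplectic form on $V$. Put $T_\sigma=\sigma\omega^{-1}$, so that
$$
T_{u\wedge v}(z)=(u,z)v-(v,z)u .
$$
Since $\omega-\sigma$ is invertible for all $\sigma\in R$, no $T_\sigma$ with $\sigma\in R$ has a non-zero eigenvalue in $\mathbb F_p$. This has two consequences.

(i) *If $u\wedge v\in R$, then $(u,v)=0$.* Indeed, $T_{u\wedge v}(u)=(u,v)u$.

(ii) *If $z\wedge u$ and $y\wedge c$ lie in $R$, with $(z,y)=0$ and $(u,y)\ne0$, then $(c,z)=0$.* Indeed, by (i), $T_{z\wedge u}$ kills $z$ and sends $y$ to $-(u,y)z$. Likewise $T_{y\wedge c}$ kills $y$ and sends $z$ to $-(c,z)y$. If $(c,z)\ne0$, a linear combination of these operators interchanges $y$ and $z$, and so fixes $y+z$. This is impossible, because $(u,y+z)=(u,y)\ne0$ shows that $y+z\ne0$.

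Let $C(v)=\{c\in V:v\wedge c\in R\}$, a subspace containing $v$. We claim that $\dim C(v)=1$ for some $v\ne0$. Suppose not, and choose $y\ne0$ with $h=\dim C(y)$ maximal. For each $u\notin y^\perp$, the space $C(u)$ contains a non-zero $z\in y^\perp$. Then $u\in C(z)$, and $z\in C(y)^\perp$ by (ii).

So $V\setminus y^\perp$ is covered by the sets $C(z)\setminus y^\perp$, where $z$ runs over the points of $C(y)^\perp$. Each of these sets has at most $p^h-p^{h-1}$ elements. This gives
$$
p^{2r}-p^{2r-1}\le\theta_{2r-h}(p^h-p^{h-1})<p^{2r}-p^{2r-1},
$$
a contradiction. The claim follows.

Choose $v\ne0$ with $R\cap(v\wedge V)=0$. Restriction of forms to the hyperplane $\ker v\subset E$ has kernel $v\wedge V$, of dimension $2r-1$. It therefore maps $\omega+R$ to an affine space of codimension $a-(2r-1)$, all of whose members have rank $2r-2$.

Let $x$ be the radical of one member. The members with radical $x$ form an affine space of non-degenerate forms on $(\ker v)/x$, of codimension at most $a-(2r-1)$. By induction, $a-(2r-1)\ge(r-1)^2$. ∎

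Now let $\mathcal A$ be an affine space of alternating forms on an $m$-dimensional space $E$, of codimension $a$. Suppose that all radicals have dimension at least $k\ge0$, where $m+k=2n$ is even. Let $X$ be the set of points lying in some radical, and put $N=|X|$.

For $x\in X$, let $\mathcal A_x$ be the affine subspace of members whose radical contains $x$. Let $e(x)\le m-1$ be its codimension in $\mathcal A$. Counting pairs consisting of a form and a point of its radical gives
$$
\sum_{x\in X}p^{-e(x)}\ge\theta_k. \tag{3}
$$

**Proposition 3.2.** *Let $j\ge0$ be an integer with $N<p^j$. Then $j\ge k$ and*
$$
a\ge n^2-k-\binom j2 .
$$
*If $j=k$, then all members of $\mathcal A$ have the same radical, of dimension $k$.*

*Proof.* Since $N\ge\theta_k$, we have $j\ge k$. We use induction on $m$. If $N=0$, then $k=0$ and Proposition 3.1 applies. So let $N>0$, whence $j\ge1$.

For $x\in X$, regard $\mathcal A_x$ as an affine space of forms on $E/x$. Its codimension there is
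$$
a_x=a+e(x)-(m-1).
$$
If $N_x$ points of $E/x$ lie in its radicals, then $pN_x+1\le N$. Hence $N_x<p^{j-1}$.

Suppose $k\ge1$. By (3), some $x\in X$ has $p^{-e(x)}>p^{k-1-j}$, that is, $e(x)\le j-k$. Apply induction to $\mathcal A_x$, with each of $m,k,j,n$ lowered by one:
$$
a\ge(m-1)-(j-k)+(n-1)^2-(k-1)-\binom{j-1}2=n^2-k-\binom j2 .
$$
If $j=k$, then $e(x)=0$. So $\mathcal A_x=\mathcal A$, and the last assertion also follows by induction.

Suppose $k=0$, and take any $x\in X$. As $E/x$ has odd dimension, induction applies with parameters $m-1,\,1,\,j-1,\,n$. It gives $j\ge2$ and
$$
a\ge a_x\ge n^2-1-\binom{j-1}2\ge n^2-\binom j2 .\qquad∎
$$

## 4. Spans of tensors

The first lemma adapts the residual-code proof of the Griesmer bound [Gr].

**Lemma 4.1.** *Let $(z_s)_{s\in S}$ be a finite family of non-zero vectors spanning a space of dimension $D\ge1$. Then $S$ has a partition into non-empty sets $S_1,\dots,S_D$ such that:*

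1. *$|S_i|\le p|S_{i+1}|$ for $i<D$;*
2. *the $z_s$ with $s\in S_D$ are proportional;*
3. *for every family $(v_s)_{s\in S}$ in another vector space,*
$$
\dim\langle z_s\otimes v_s:s\in S\rangle\ge\sum_i\dim\langle v_s:s\in S_i\rangle .
$$

*Proof.* Put $T_1=S$. Given $T_i\ne\emptyset$, choose a linear functional $\lambda_i$ whose support $S_i=\{s\in T_i:\lambda_i(z_s)\ne0\}$ is non-empty and as small as possible. Put $T_{i+1}=T_i\setminus S_i$.

The dimension of the span drops by exactly one at each step. Otherwise some functional would vanish on $T_{i+1}$ and on one element of $S_i$, but not on all of $T_i$, contrary to minimality. So there are $D$ steps, and (2) holds.

For some $c\in\mathbb F_p$, the functional $\lambda_{i+1}-c\lambda_i$ vanishes on at least $|S_i|/p$ elements of $S_i$. Its support in $T_i$ is non-empty and has size at most $|S_i|-|S_i|/p+|S_{i+1}|$. Minimality gives (1).

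Finally, $\lambda_i\otimes\mathrm{id}$ kills the tensors indexed by $T_{i+1}$. It maps the span of those indexed by $T_i$ onto $\langle v_s:s\in S_i\rangle$. This gives (3). ∎

Every integer $c\ge0$ is uniquely of the form $(2+3+\dots+h)+s$ with $h\ge1$ and $0\le s\le h$; the sum is empty if $h=1$. Define the increasing function
$$
\Psi(c)=(\theta_2+\dots+\theta_h)+\theta_s .
$$
Call a finite list of non-negative integers *gapless* if it contains every integer from $2$ up to its maximum. A list $q_1,\dots,q_D$ with $q_i\le q_{i+1}+1$ and $q_D\le2$ is gapless.

**Lemma 4.2.** *A gapless list satisfies $\sum\theta_{q_i}\le\Psi(\sum q_i)$.*

*Proof.* With $c,h,s$ as above and $0\le u\le h$, we have $\Psi(c+u)\ge\Psi(c)+\theta_u$. If $s+u\le h+1$, this follows from $\theta_{s+u}\ge\theta_s+\theta_u$. Otherwise it follows from $\theta_{h+1}>2\theta_h$. Now start with the sublist $2,3,\dots,\max q_i$, for which equality holds, and add the other terms one at a time. ∎

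From $\theta_1+\dots+\theta_{i-1}<\theta_i$ we get, for $j\ge2$,
$$
\Psi\left(\tbinom{j+1}2-2\right)=(\theta_2+\dots+\theta_{j-1})+\theta_{j-1}<3\theta_{j-1}. \tag{4}
$$
If $p\ge3$, we also get
$$
\Psi\left(\tbinom{j+1}2-3\right)=(\theta_2+\dots+\theta_{j-1})+\theta_{j-2}<2\theta_{j-1}. \tag{5}
$$

## 5. The upper bounds in Theorem 1

**Theorem 5.1.** *Let $w$ be essential in $G$, and put $n=n(w)$. Then $d(G')\ge n^2$ if $p\ge5$, $\ d(G')\ge n^2-1$ if $p=3$, and $d(G')\ge(n-2)^2$ if $p=2$.*

This implies the upper bounds in Theorem 1. Given $1\ne w\in G'$, choose $H\le G$ minimal with $w\in H'$. Then $w$ is essential in $H$, we have $\operatorname{cl}_G(w)\le\operatorname{cl}_H(w)$, and $d(H')\le\operatorname{rk}(G')$. Apply Lemma 2.1 and Theorem 5.1 to $H$.

### 5.1. Preparation

For a point $x$ of $E$, put $M=M_x$ and $Q_x=G'/M'$, written additively. Choose $t\in G\setminus M$, and let $\pi=t-1$ act on $M/M'$. Then $Q_x=\pi(M/M')$. Since $t^p\in M$, the operator $1+t+\dots+t^{p-1}$ kills $Q_x$.

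So $Q_x$ is a module over $\mathbb Z[\zeta]$, where $\zeta$ is a primitive $p$th root of unity. In this ring $p$ is a unit multiple of $(\zeta-1)^{p-1}$. Therefore
$$
pQ_x=\pi^{p-1}Q_x. \tag{6}
$$
The image of $\gamma_{2+i}(G)$ in $Q_x$ is $\pi^iQ_x$, and $\pi$ is nilpotent. Hence the image of $\Gamma$ is $\pi Q_x$. For odd $p$, the image of $\Delta$ is $\pi^2Q_x$.

Put $A=(G'/\Gamma)^*$ and $B=(\Gamma/\Delta)^*$, of dimensions $a$ and $b$. We embed $A$ in $\Lambda^2E$ using $\kappa$. We embed $B$ in $\Lambda^2E\otimes E$ by identifying $f$ with the trilinear form $(\bar g,\bar h,\bar l)\mapsto f([g,h,l])$.

For the rest of this section $w$ is essential. Put $X=X(w)$ and $N=|X|$, and let $j\ge0$ be least with $N<p^j$. By Proposition 3.2,
$$
j\ge k,\qquad a\ge n^2-k-\binom j2. \tag{7}
$$
If $N=0$, then $j=k=0$ and we are done. So assume $j\ge1$; then $N\ge p^{j-1}$.

For $x\in X$, the image of $w$ in $Q_x$ is non-zero, and it lies in $\pi Q_x$ by (2). In particular, $\pi Q_x\ne\pi^2Q_x$.

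### 5.2. Odd primes

For each $x\in X$, choose a non-zero $f_x\in B$ that factors through $\pi Q_x/\pi^2Q_x$. It vanishes on $[g,h,l]$ if $l\in M_x$, and also if $g,h\in M_x$. Hence
$$
f_x=\ell_x\otimes x,\qquad \ell_x=x\wedge y_x\ne0
$$
for some $y_x\in E$. Points with proportional $\ell_x$ lie in a common plane, so there are at most $p+1$ of them.

Apply Lemma 4.1 to $(\ell_x)_{x\in X}$, and let $q_i\ge1$ be least with $|S_i|\le\theta_{q_i}$. Then $q_D\le2$. Also $q_i\le q_{i+1}+1$, because $p\theta_q<\theta_{q+1}$. The points of $S_i$ span a space of dimension at least $q_i$. Lemmas 4.1 and 4.2 therefore give
$$
\sum q_i\le b,\qquad N\le\sum\theta_{q_i}\le\Psi(b). \tag{8}
$$
If $j=1$, then $a\ge n^2-1$ and $b\ge1$, and we are done. Assume $j\ge2$.

**Case $j>k$.** If $p\ge5$, then $3\theta_{j-1}<p^{j-1}\le N$. So (4) and (8) give $b\ge\binom{j+1}2-1$. By (7),
$$
a+b\ge n^2+j-k-1\ge n^2 .
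$$
If $p=3$, then $2\theta_{j-1}<N$. So (5) and (8) give $b\ge\binom{j+1}2-2$, and hence $a+b\ge n^2-1$.

**Case $j=k$.** By Proposition 3.2, all members of $\mathcal A(w)$ have the same radical $K$. So $X$ is the set of points of $K$, and $N=\theta_k>3\theta_{k-1}$. Now (4), (7) and (8) give
$$
a\ge n^2-\binom{k+1}2,\qquad b\ge\binom{k+1}2-1 .
$$
Thus $d(G')\ge n^2-1$, which finishes the proof for $p=3$.

Let $p\ge5$, and suppose that $d(G')=n^2-1$. Then $b=\binom{k+1}2-1$, and $\Delta=\Phi(G')$ by (1). By (6), $\pi^2Q_x=pQ_x=\pi^{p-1}Q_x$. Since $p-1>2$, this forces $\pi^2Q_x=0$ for every $x$.

A member of $\mathcal A(w)$ has radical $K$, so it is a sum of wedges $\bar g\wedge\bar h$ with $g,h\in\bigcap_{x\in X}M_x$. Thus $w=w_1w_2$, where $w_1\in\bigcap_{x\in X}M_x'$ and $w_2\in\Gamma$. For each $x\in X$, the image of $w_2$ in $\pi Q_x/\pi^2Q_x=\pi Q_x$ is non-zero. We may therefore choose all the $f_x$ with $f_x(w_2)\ne0$. Form the partition for this choice.

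If $|S_D|=p+1$, then the $f_x$ with $x\in S_D$ represent all points of a two-dimensional subspace of $B$. Evaluation at $w_2$ is linear, so it vanishes at one of them, a contradiction. Hence $|S_D|\le p$, and so $|S_{D-i}|\le p^{i+1}$ for all $i$.

If $\max q_i\ge k$, then $\sum q_i\le b$ forces the list to be a permutation of $2,\dots,k$. Then $D=k-1$ and
$$
N\le p+\dots+p^{k-1}<\theta_k .
$$
If $\max q_i\le k-1$, delete one largest term. The remaining list is gapless, with sum at most $b-1$. By Lemma 4.2 and (4),
$$
N\le\theta_{k-1}+\Psi(b-1)<4\theta_{k-1}<\theta_k .
$$
Both alternatives contradict $N=\theta_k$. This proves Theorem 5.1 for odd $p$.

### 5.3. The prime 2

Here $t$ acts on $Q_x$ as $-1$, and $2Q_x\ne0$ for $x\in X$. Choose a surjection $f_x:G'\to\mathbb Z/4$ that factors through $Q_x$. Then
$$
f_x([u,l])=2x(l)f_x(u)\qquad(u\in G',\ l\in G).
$$
The reduction of $f_x$ modulo $2$ is a non-zero element $\ell_x=x\wedge y_x$ of $A$. Let $D\le a$ be the dimension of the span of the $\ell_x$.

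Suppose $Y\subseteq X$ and $\sum_{x\in Y}\ell_x=0$. Then $\sum_{x\in Y}f_x$ takes values in $2\mathbb Z/4\mathbb Z\cong\mathbb F_2$ and kills $\Delta$. It defines the element $\sum_{x\in Y}\ell_x\otimes x$ of $B$. Therefore, with $(1,x)\in\mathbb F_2\oplus E$,
$$
b\ge\dim\langle\ell_x\otimes(1,x):x\in X\rangle-D .
$$

Apply Lemma 4.1 to $(\ell_x)$, and put $q_i=\lceil\log_2|S_i|\rceil$. The vectors $(1,x)$ with $x\in S_i$ span a space of dimension at least $1+q_i$, so $\sum q_i\le b$. The list is gapless, since $|S_i|\le2|S_{i+1}|$ and $|S_D|\le3$. Hence
$$
2^{j-1}\le N\le\sum(\theta_{q_i}+1)\le\Psi(b)+a. \tag{9}
$$

Suppose that $d(G')<(n-2)^2$. Then $n\ge4$, and (1) and (7) give
$$
k+\binom j2-b>4n-4. \tag{10}
$$
As $k\le j$, it follows that $j\ge5$ and
$$
n-2\le u_j:=\left\lfloor\tfrac14\left(\tbinom{j+1}2-5\right)\right\rfloor .
$$

Since $j\le m$, we have $4n\ge2j+2k$. So (10) also gives $b\le\binom{j-2}2$, whence
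$$
\Psi(b)\le\theta_1+\dots+\theta_{j-3}<2^{j-2}.
$$
By (9), $2^{j-2}<a<(n-2)^2\le u_j^2$.

But $u_j^2\le2^{j-2}$ for all $j\ge5$. For $j=5,\dots,9$ the values of $u_j$ are $2,4,5,7,10$. The quantity $\frac14\big(\binom{j+1}2-5\big)$ equals $10$ at $j=9$, and after that it grows by a factor of at most $5/4<\sqrt2$ at each step. This contradiction completes the proof of Theorem 5.1. ∎

## 6. The upper bound in Theorem 2

Let $p\ge5$. We keep the notation $Q_x,A,B$ of §5.1. Passing to a subgroup can increase $\delta$, so we descend only to certain maximal subgroups. Call a point $x$ of $E$ *removable* if no non-zero $f\in B$ vanishes on $(\ker x)^3$.

**Lemma 6.1.** *If $x$ is removable and $M=M_x$, then $\Gamma\le M'$ and $\delta(M)\le\delta(G)$.*

*Proof.* Removability means that $\Gamma=\gamma_3(M)\Delta$. Thus $\pi Q_x=\pi^2Q_x$, so $\pi Q_x=0$ and $\Gamma\le M'$. By nilpotency, it also implies $\gamma_3(G)\le\gamma_3(M)(G')^p$.

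We claim that $\gamma_4(G)\le\gamma_4(M)(M')^p$. By nilpotency we may prove this modulo the normal subgroup $\gamma_4(M)(M')^p\gamma_5(G)$. There $\gamma_3(G)^p=1$ and $[\gamma_3(G),G']=1$, so $(G')^p$ is central. Hence $[\gamma_3(G),M]\le\gamma_4(M)=1$, and $\gamma_4(G)=[M',M,G]$. Now
$$
[G,M',M]\le[\gamma_3(G),M]=1,\qquad [M,G,M']\le[G',M']\le[G',M,M]=1 .
$$
The three subgroups lemma gives $\gamma_4(G)=1$, which proves the claim.

Thus $M'/\gamma_4(M)(M')^p$ is a section of the abelian group $G'/\gamma_4(G)$. Hence $\delta(M)\le\delta(G)$. ∎

**Lemma 6.2.** *A non-zero $f\in B$ vanishes on $(\ker x)^3$ for at most $p+2$ points $x$.*

*Proof.* This is clear if these points lie in a plane. Otherwise choose three independent ones, $x_1,x_2,x_3$, and expand $f\in E^{\otimes3}$ in a basis containing them. Every monomial that occurs has each $x_i$ as a factor. By the same reasoning, there is no fourth independent point. Taking indices modulo $3$, we can write
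$$
f=\sum_ic_i\,(x_{i+1}\wedge x_{i+2})\otimes x_i .
$$
The Jacobi identity gives $c_1+c_2+c_3=0$. As $p\ne3$, the $c_i$ are not all equal.

On the kernel of $x=\sum\xi_ix_i$, the form $x_{i+1}\wedge x_{i+2}$ restricts to $\xi_i$ times a non-zero form independent of $i$. So $f$ vanishes there exactly when $(\xi_i)$ is an eigenvector of $\operatorname{diag}(c_1,c_2,c_3)$. A non-scalar diagonal $3\times3$ matrix has at most $p+2$ eigenlines. ∎

We now prove by induction on $|G|$ that $\delta(G)\ge3\operatorname{cl}_G(w)-4$ for $1\ne w\in G'$. Put $X=X(w)$ and $n=n(w)$.

If some $x\in X$ is removable, then $w\in M_x'$ by (2) and Lemma 6.1, and induction applies to $M_x$. So assume that no point of $X$ is removable. Lemma 6.2 then gives
$$
|X|\le(p+2)\theta_b<p^{b+1}. \tag{11}
$$

For a point $x$ of $E$, put
$$
\alpha(x)=\dim\big(A\cap(x\wedge E)\big)=\dim Q_x/\pi Q_x .
$$
If $\alpha(x)=0$, then $M=M_x$ satisfies $M'=G'$. Then $x\in X$, and $\gamma_3(G)=[M,M,G]\le[G,M,M]\le\gamma_3(M)$. So $x$ is removable, contrary to our assumption. Hence $\alpha(x)\ge1$ for all $x$.

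A point of $A$ lies in at most $p+1$ of the spaces $x\wedge E$. Thus
$$
(p+1)\theta_a\ge\sum_x\theta_{\alpha(x)}\ge\theta_m>(p+1)\theta_{m-2},
$$
and so $a\ge m-1$.

Since $A$ is the annihilator of $\ker\kappa$, we have $\alpha(x)=m-1-e(x)$ for $x\in X$. If $k\ge2$, then (3) gives
$$
(p+1)\theta_a\ge\sum_{x\in X}p^{\alpha(x)-1}\ge p^{m-2}\theta_k\ge(p+1)p^{m+k-4}.
$$
So in all cases $a\ge m+k-3=2n-3$.

If $b\ge n-1$, then $\delta(G)=a+b\ge3n-4$. Otherwise (11) allows us to take $j=n-1$ in Proposition 3.2. Since $k\le j$, this gives
$$
a\ge n^2-\binom n2=\frac{n(n+1)}2\ge3n-3 .
$$
As $\operatorname{cl}_G(w)\le n$ by Lemma 2.1, the induction is complete. ∎

## 7. Examples

### 7.1. Rank $r^2$ and width at least $r$, for every $p$

We use the extremal affine space described in [S]. Let $V_1$ have basis $e_1,\dots,e_r,f_1,\dots,f_r$, and put
$$
\omega=\sum_ie_i\wedge f_i,\qquad R=\langle e_i\wedge f_j,\ f_i\wedge f_j:i<j\rangle,\qquad W=\Lambda^2V_1/R .
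$$
Then $\dim W=r^2$. Every member of $\omega+R$ has a matrix $\begin{pmatrix}0&U\\-U^T&*\end{pmatrix}$ with $U$ unitriangular, and so has rank $2r$.

Choose a bilinear map $\beta:V_1\times V_1\to W$ with $\beta(u,v)-\beta(v,u)=u\wedge v+R$. Let $G_r=V_1\times W$, with product
$$
(u,s)(v,s')=(u+v,\ s+s'+\beta(u,v)).
$$
The commutators are the classes $u\wedge v+R$, and $G_r'=\Phi(G_r)=W$. A sum of fewer than $r$ wedges has rank less than $2r$. So $w_1=\omega+R$ has commutator length $r$.

This proves the lower bounds in Theorem 1 for $p\ne3$, and for $p=3$ with $\rho\le2$. The case $r=2$ proves the sharpness claim in Theorem 2(1).

### 7.2. Rank $n^2-1$ and width $n$, for $p=3$ and $n\ge2$

Guralnick [Gu] found such a group for $n=2$. We construct a two-generator example explicitly and then combine it with $G_r$.

Let $\zeta$ be a primitive cube root of unity, put $\pi=\zeta-1$, and let
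$$
\mathcal O=\mathbb Z[\zeta][\varepsilon]/(\pi^3,\pi\varepsilon,\varepsilon^2).
$$
Additively, $\mathcal O\cong C_9\times C_3\times C_3$.

In the free metabelian group on $u,v$, the derived subgroup is the free $\mathbb Z[u^{\pm1},v^{\pm1}]$-module on $[u,v]$. Factor out the submodule corresponding to the kernel of the surjection onto $\mathcal O$ given by $u\mapsto1+\varepsilon$ and $v\mapsto\zeta$. Both images $s$ satisfy $1+s+\dots+s^8=0$, so $u^9$ and $v^9$ become central. Factoring them out gives a finite $3$-group $P$ with $d(P)=2$ and $P'\cong\mathcal O$. The subgroup $\gamma_3(P)$ corresponds to the ideal $(\pi,\varepsilon)$, which contains $3$.

The maximal subgroups of $P$ are $\langle g,h^3,P'\rangle$, where $(g,h)=(u,v)$ or $(g,h)=(vu^i,u)$ with $i=0,1,2$. The derived subgroup of such a subgroup lies in the ideal $(g-1,\,1+h+h^2)$. These ideals are $(\varepsilon)$ and $(\pi+i\varepsilon,\,3)$, and none contains $\varepsilon+3$. Thus $w_2=\varepsilon+3\in\gamma_3(P)$ is essential in $P$.

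Put $r=n-2$ and $V_2=P/\Phi(P)$, and take $G_0$ to be trivial. Define $G=G_r\times P\times(V_1\otimes V_2)$, with product
$$
(g_1,g_2,s)(h_1,h_2,s')=(g_1h_1,\ g_2h_2,\ s+s'+\bar g_1\otimes\bar h_2).
$$
Then $G'=W\times P'\times(V_1\otimes V_2)$ is abelian of rank $r^2+3+4r=n^2-1$. Also $V=V_1\oplus V_2$, $\ \Gamma=\gamma_3(P)$ and $\ker\kappa=R$.

For $w=w_1w_2$ we therefore have $\mathcal A(w)=\omega+R$. The radical of each member is the annihilator of $V_1$, so $m=2r+2$ and $k=2$.

Suppose $w\in M_x'$. By (2), $x$ annihilates $V_1$. So $M_x$ projects onto a maximal subgroup of $P$ whose derived subgroup contains $w_2$, which is impossible. Hence $w$ is essential, and Lemma 2.1 gives $\operatorname{cl}_G(w)=r+2=n$. This completes the proof of Theorem 1. ∎

### 7.3. Width linear in $d(G')$

Let $J$ be the algebra of strictly block upper triangular matrices over $\mathbb F_p$ with block sizes $(s,1,1,1,s)$, and let $G=1+J$. The commutator relations for elementary matrices give $G'=1+J^2$ and $\Phi(G')=G''=1+J^4$. Here $J^4$ is the upper right $s\times s$ corner, and $1+J^4$ is central. Thus $d(G')=\dim J^2/J^4=4s+1$.

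Consider a product of $n$ commutators. We may set the corners of the $2n$ matrices involved to zero without changing the product. Their blocks in positions $(1,2)$, $(1,3)$ and $(1,4)$ are $6n$ column vectors, which span a subspace $U\le\mathbb F_p^s$.

The elements $1+z$ for which all columns of the first block row of $z$ lie in $U$ form a subgroup of $G$. So the corner of the product has rank at most $\dim U\le6n$. An element of $1+J^4$ with invertible corner therefore needs at least $s/6$ commutators. This completes the proof of Theorem 2. ∎

## References

[FH] G. A. Fernández-Alcober and I. de las Heras, *Commutators in finite $p$-groups with 2-generator derived subgroup*, arXiv:1709.10422.

[Ga] P. X. Gallagher, *The generation of the lower central series*, Canad. J. Math. 17 (1965), 405–410.

[Gr] J. H. Griesmer, *A bound for error-correcting codes*, IBM J. Res. Develop. 4 (1960), 532–542.

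[Gu] R. M. Guralnick, *Commutators and commutator subgroups*, Adv. Math. 45 (1982), 319–330.

[H] I. de las Heras, *Commutators in finite $p$-groups with 3-generator derived subgroup*, arXiv:1903.06245.

[KM] L.-C. Kappe and R. F. Morse, *On commutators in $p$-groups*, J. Group Theory 8 (2005), 415–429.

[KY] R. Kaushik and M. K. Yadav, *Commutators and commutator subgroups of finite $p$-groups*, arXiv:2005.13929.

[PS] K. Podoski and B. Szegedy, *On finite groups whose derived subgroup has bounded rank*, arXiv:0706.3246.

[Q] R. Quinlan, *Spaces of matrices without non-zero eigenvalues in their field of definition, and a question of Szechtman*, Linear Algebra Appl. 434 (2011), 1580–1587.

[S] C. de Seguins Pazzis, *On affine spaces of alternating matrices with constant rank*, arXiv:2307.10347.
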